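# Optimal Convergence Rates for Hybrid Parameter Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gradient algorithm of Johnson, Di Cairano, and Sanfelice for estimating constant parameters in systems that both flow and jump. Under their hybrid persistence of excitation condition, with level $\mu$ and window length $\Delta$, we raise the guaranteed convergence rate from order $\mu/\Delta^5$ to the optimal order $\mu/\Delta^3$, with the sharp leading constant. When the flow gain dominates and the window is long, we find the worst-case rate exactly: over all dimensions and all hybrid time domains, the slowest regressor is a uniformly rotating vector in the plane. We also give a condition on the plant regressors alone that is necessary and sufficient for exponential stability.

## 1 Introduction

Gradient algorithms are the simplest tools for online parameter estimation. They converge exponentially under persistence of excitation (PE), and estimates of their rate go back to the 1970s [1–4]. For continuous-time systems with two-sided bounds on the Gramian, Chitour, Mason, and Prandi [5] determined the worst-case rate up to a factor that depends on the dimension. In discrete time, sharp bounds for the related cyclic Kaczmarz method appear in [6].

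For hybrid systems, information about the parameters arrives both during flows and at jumps. Saoud, Maghenem, Loría, and Sanfelice [7] introduced a hybrid PE condition and showed that it implies exponential stability for a general class of linear time-varying hybrid systems. Johnson, Di Cairano, and Sanfelice [8] designed a gradient estimator for nonlinear hybrid plants. Their main theorem assumes hybrid PE of a filtered regressor $\psi$ and gives semiglobal pre-exponential stability with an explicit rate. For fixed gains and a fixed bound on $\psi$, that rate is $O(\mu/\Delta^5)$. Later work obtains finite-time convergence with different estimators [9,10].

Two questions about the algorithm of [8] remain. The first is its true worst-case rate. The second is which plants it can identify, since $\psi$ is a state of the estimator and depends on its tuning and initialization. The contributions of this paper are as follows.

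1. *A rate of optimal order.* Under the hypotheses of [8], Theorem 1 gives an explicit, dimension-free rate. By Theorem 2, it is within a universal factor of the best possible rate for every $\Delta\ge1$, and within a factor $1+O(1/\Delta)$ for long windows.
2. *The exact worst case.* Theorem 2 gives the worst-case rate in closed form when the flow gain dominates and $\Delta$ is large. To our knowledge, this formula is new even for systems without jumps.
3. *Necessary and sufficient excitation.* Theorem 3 characterizes exponential stability in terms of the plant regressors only, and shows that the rate can be chosen independently of the initial condition.

In comparison to [7,8], we prove matching upper bounds on the rate, and necessity of the excitation condition. In comparison to [5], we bound the regressor pointwise, allow jumps, and obtain exact values. The classical continuous-time contraction factor per window, $\big(1-2\gamma_c\mu/(1+\gamma_c\psi_M^2\Delta)^2\big)^{1/2}$ in the notation below (see, e.g., [9]), has the right order. For long windows it underestimates the rate by a factor between $12$ and $2\pi^2$.

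We borrow three ideas. The error is split into its norm and its direction, as in [5]. The exact rate is obtained from exponentially weighted integral quadratic constraints [11,12]. The condition in Theorem 3 is a hybrid version of the integral condition of Morgan and Narendra [13].

Section 2 fixes notation, Section 3 presents the extremal example, and Section 4 recalls the algorithm. Stability and robustness are analyzed in Sections 5 and 6. Section 7 gives case studies, and Section 8 lists what remains open. Two longer proofs are in the appendices.

## 2 Preliminaries

### 2.1 Notation

The Euclidean norm and the induced matrix norm are denoted by $|\cdot|$, and $r_+:=\max\{r,0\}$. We write $\operatorname{sinc}w:=(\sin w)/w$ and
$$\chi(w):=\sqrt{(1-\operatorname{sinc}w)/2},\qquad w\in[0,\pi].$$
The function $\chi$ increases from $0$ to $1/\sqrt2$, and its derivative is bounded below by a positive constant. Moreover,
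$$w^2/(2\pi^2)\le\chi(w)^2\le w^2/12. \tag{1}$$

### 2.2 Hybrid Time

We use the framework of [14]. A point $(t,j)$ of a hybrid time domain $E$ is determined by $s=t+j$, and we call such a number $s$ an *instant*. Each jump leaves an open interval of length one between two instants, which we call a *slot*. A *window* is an interval whose endpoints are instants.

Hybrid signals are written as functions of $s$. Inside an integral, a signal takes its post-jump value on each slot. Thus $\int\psi^\top\psi\,ds$ is the integral over the flows plus the sum of the post-jump values, which is the hybrid Gramian of [8].

## 3 Motivational Example

Consider the error equation $\dot\vartheta=-\gamma_c\psi^\top\psi\vartheta$, without jumps, for the rotating regressor
$$\psi(t)=\psi_M\begin{bmatrix}\cos\Omega t&\sin\Omega t\end{bmatrix},\qquad \Omega=\omega/\Delta,\quad\omega\in(0,\pi].$$
On every interval of length $\Delta$, the least eigenvalue of the Gramian is $\psi_M^2\Delta\chi(\omega)^2$. Let $a_c:=\gamma_c\psi_M^2$. In the frame that rotates with $\psi$, the system is time invariant with characteristic polynomial $z^2+a_cz+\Omega^2$. Its decay rate is therefore
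$$\lambda_{\rm rot}:=\frac{a_c}{2}-\operatorname{Re}\sqrt{\frac{a_c^2}{4}-\frac{\omega^2}{\Delta^2}}\ \le\ \frac{2\omega^2}{a_c\Delta^2}. \tag{2}$$

Convergence is slow because the error follows the rotating kernel of $\psi$ while losing little of its length. One might expect that extra dimensions, nonuniform motion, or well-placed jumps would slow it further. We show that they cannot when the flow gain dominates and $\Delta$ is large.

## 4 The Hybrid Parameter Estimation Algorithm

### 4.1 The Algorithm

The plant flows and jumps along a hybrid time domain $E$ according to
$$\dot x=f_c(x,u)+\phi_c\theta,\qquad x^+=g_d(x,u)+\phi_d\theta.$$
The parameter $\theta\in\mathbb R^p$ is unknown. The state $x\in\mathbb R^n$, the input $u$, and the measurable regressors $\phi_c,\phi_d:E\to\mathbb R^{n\times p}$ are known. Given $\gamma_c,\gamma_d,\lambda_c>0$ and $\lambda_d\in(0,2)$, the algorithm $\mathcal H_g$ of [8] sets $y=x+\eta$ and
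$$
\begin{aligned}
\dot\psi&=-\lambda_c\psi+\phi_c, & \psi^+&=(1-\lambda_d)\psi+\phi_d,\\
\dot\eta&=-\lambda_cy-f_c(x,u), & \eta^+&=(1-\lambda_d)y-g_d(x,u),\\
\dot{\hat\theta}&=\gamma_c\psi^\top(y-\psi\hat\theta), & \hat\theta^+&=\hat\theta+\frac{\psi^{+\top}(y^+-\psi^+\hat\theta)}{\gamma_d+|\psi^+|^2}.
\end{aligned}
$$
Let $\tilde\theta:=\theta-\hat\theta$ and $\varepsilon:=y-\psi\theta$. Then $\dot\varepsilon=-\lambda_c\varepsilon$ and $\varepsilon^+=(1-\lambda_d)\varepsilon$. The error $\vartheta=\tilde\theta$ solves
$$\mathcal H:\qquad\dot\vartheta=-\gamma_c\psi^\top(\psi\vartheta+d),\qquad \vartheta^+=\vartheta-\frac{\psi^{+\top}(\psi^+\vartheta+d^+)}{\gamma_d+|\psi^+|^2} \tag{3}$$
with $d=\varepsilon$.

The equations for $(\tilde\theta,\varepsilon,\psi)$ do not involve $x$. We call them the *error system*. Its solutions may start at any instant of $E$, which we relabel as $s=0$, and they exist on the rest of $E$. The distance to the set $\mathcal A_g=\{\hat\theta=\theta,\ \varepsilon=0\}$ of [8] is equivalent to $|(\tilde\theta,\varepsilon)|$.

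Put $b:=\min\{\lambda_c,-\ln|1-\lambda_d|\}$ and $b_0:=\min\{\lambda_c,1-|1-\lambda_d|\}$. If $|\phi_c|,|\phi_d|\le\phi_M$, then
$$|\varepsilon(s)|\le e^{-bs}|\varepsilon(0)|,\qquad|\psi(s)|\le e^{-bs}|\psi(0)|+\phi_M/b_0. \tag{4}$$
The second bound follows by linearity, since the ball of radius $\phi_M/b_0$ is invariant for the filter.

### 4.2 Problem Statement

**Assumption 1.** The signal $\psi$ satisfies $|\psi|\le\psi_M$ and
$$\int_{s'}^{s''}\psi^\top\psi\,ds\ge\mu I\quad\text{for every window with }s''-s'\ge\Delta. \tag{5}$$
The constants are normalized so that $m:=\mu/(\psi_M^2\Delta)\in(0,1/2]$.

By (4), the hypotheses of the main theorem of [8] imply Assumption 1, after decreasing $\mu$ if necessary. The normalization costs almost nothing. In [8], $\psi_M$ bounds the Frobenius norm of $\psi$. For $p\ge2$, taking traces in (5) then gives $\mu<\psi_M^2(\Delta+1)/2$, and gives $m\le1/2$ if there are no jumps.

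The *worst-case rate* $\Lambda=\Lambda(\gamma_c,\gamma_d,\psi_M,\Delta,\mu)$ is the supremum of all $\lambda$ for which there is a $\kappa$ such that
$$|\tilde\theta(s)|\le\kappa e^{-\lambda s}|\tilde\theta(0)|$$
holds for all $n$, $p$, $E$, and all solutions with $\varepsilon(0)=0$ that satisfy Assumption 1.

**Problem.** Determine $\Lambda$, and characterize the regressors $\phi_c,\phi_d$ for which the estimate converges exponentially.

## 5 Stability Analysis

Define
$$a_c:=\gamma_c\psi_M^2,\qquad a_d:=\frac{2\psi_M^2}{2\gamma_d+\psi_M^2},\qquad\beta:=\frac{\psi_M^2}{\gamma_d+\psi_M^2},$$
$$a_+:=\max\{a_c,a_d\},\quad a_-:=\min\{a_c,\beta\},\quad T:=\Delta+1,\quad\bar\gamma:=\max\{\gamma_c/2,1/\gamma_d\}.$$
Note that $\beta<1$ and $a_d=2\beta/(2-\beta)\in(\beta,2)$.

**Theorem 1.** *Let $\lambda_\star$ be the unique solution in $(0,\pi^2/(a_+T^2))$ of*
$$\chi\big(T\sqrt{a_+\lambda}\big)+\sqrt{\lambda/a_-}=\sqrt{m\Delta/T}. \tag{6}$$
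*Each solution of the error system that satisfies Assumption 1 obeys*
$$|\tilde\theta(s)|\le10\,e^{-\lambda_\star s}|\tilde\theta(0)|+\frac{39\sqrt{\bar\gamma}}{1-e^{-|\lambda_\star-b|}}\,e^{-\min\{\lambda_\star,b\}s}|\varepsilon(0)| \tag{7}$$
*at every instant $s$. If $b=\lambda_\star$, then $b$ is to be replaced by any smaller positive number. Moreover,*
$$\lambda_\star\ge\lambda_0:=\frac{\mu}{\psi_M^2T\big(a_-^{-1/2}+T\sqrt{a_+/12}\big)^2}. \tag{8}$$

**Theorem 2.** *Let $\omega\in(0,\pi]$ solve $\operatorname{sinc}\omega=1-2m$.*

1. *If $\Delta\ge1$, then $\lambda_0\le\lambda_\star\le\Lambda\le110\,\lambda_0$.*
2. *As $\Delta\to\infty$, both $\lambda_\star$ and $\Lambda$ equal*
$$\frac{\omega^2}{a_+\Delta^2}\big(1+O(1/\Delta)\big),$$
*where the implied constant depends only on $\gamma_c,\gamma_d,\psi_M$.*
3. *If $a_c>a_d$, there is $\Delta_0=\Delta_0(\gamma_c,\gamma_d,\psi_M)$ such that, for all $\Delta\ge\Delta_0$ and all $m\in(0,1/2]$,*
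$$\Lambda=\frac{a_c}{2}-\sqrt{\frac{a_c^2}{4}-\frac{\omega^2}{\Delta^2}}, \tag{9}$$
*and the supremum defining $\Lambda$ is attained. If only domains without jumps are allowed, the same conclusion holds whenever $a_c\Delta\ge11$.*

Since $\omega^2\sim12m$ as $m\to0$, the worst-case rate for weak excitation and long windows is asymptotic to $12\mu/(a_+\psi_M^2\Delta^3)$. The condition $a_c>a_d$ holds, for instance, whenever $\gamma_c\gamma_d\ge1$. Item 2 shows that (9) fails for large $\Delta$ if $a_c<a_d$. The term $b$ in (7) cannot be improved, because $\varepsilon$ decays at exactly that rate on a continuous or on a discrete domain.

To state the last result, let $\Phi(s',s'')$ be the integral of $\phi_c$ over the flows in the window $[s',s'']$ plus the sum of $\phi_d$ over its jumps.

**Theorem 3.** *Let $|\phi_c|,|\phi_d|\le\phi_M$, and fix any $\gamma_c,\gamma_d,\lambda_c>0$ and $\lambda_d\in(0,2)$. The following are equivalent.*

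- *(a) There are $\Delta_\phi,\mu_\phi>0$ such that, for each unit vector $v$, each window of length at least $\Delta_\phi$ contains a window $[s',s'']$ with $|\Phi(s',s'')v|\ge\mu_\phi$.*
- *(b) There are $\Delta,\mu>0$ such that (5) holds for every solution of the error system, whatever its initial condition.*
- *(c) There is $\lambda_g>0$ such that, for each $\psi_0\ge0$, some $\kappa_g$ gives $|(\tilde\theta,\varepsilon)(s)|\le\kappa_ge^{-\lambda_gs}|(\tilde\theta,\varepsilon)(0)|$ for every solution with $|\psi(0)|\le\psi_0$.*
- *(d) The bound in (c) holds, for some $\kappa_g,\lambda_g>0$, for every solution with $\psi(0)=0$ and $\varepsilon(0)=0$.*

In particular, exponential stability does not depend on the design parameters.

**Remark 1.** In general, $\kappa_g$ must depend on $\psi_0$. Take $E=\mathbb R_{\ge0}\times\{0\}$, $n=1$, $p=2$, $\varepsilon=0$, $\psi(0)=[R\ \ 0]$, and $\tilde\theta(0)=(0,1)$. Then $w=\psi\tilde\theta$ solves $\dot w=-(\lambda_c+\gamma_c|\psi|^2)w+\phi_c\tilde\theta$ with $w(0)=0$. As $R\to\infty$, $w$ tends to zero uniformly on bounded intervals. Since $\frac{d}{dt}|\tilde\theta|^2=-2\gamma_cw^2$, the norm $|\tilde\theta|$ stays close to one for an arbitrarily long time.

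### 5.1 Proof of Theorem 1

We first analyze $\mathcal H$ with $d=0$, by showing that excitation forces the error either to shrink or to turn, and that turning also makes it shrink. We then add the disturbance.

#### 5.1.1 Stability Analysis for $\mathcal H$

Let $\Psi:=\psi^\top\psi/\psi_M^2$, with post-jump values on slots, so that $0\le\Psi\le I$. For $d=0$, the dynamics are $\dot\vartheta=-a_c\Psi\vartheta$ and $\vartheta^+=(I-B)\vartheta$, where
$$B=\frac{\psi^{+\top}\psi^+}{\gamma_d+|\psi^+|^2},\qquad\beta\Psi\le B\le\beta I. \tag{10}$$
Hence $|\vartheta|$ is nonincreasing, and nonzero solutions never vanish. Fix an instant $s_1$.

**Lemma 1.** *Under Assumption 1, $\int_r^{r+T}\Psi\,ds\ge m\Delta I$ for every interval $[r,r+T]\subset[0,s_1]$.*

**Proof.** Let $r'$ and $r''$ be the first and last instants in the interval. Put $\delta_1=r'-r$ and $\delta_2=r+T-r''$, both in $[0,1)$. If $\delta_1+\delta_2\le1$, then $r''-r'\ge\Delta$ and (5) applies.

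Otherwise, $[r'-1,r'']$ and $[r',r''+1]$ are windows of length at least $\Delta$. The matrix $\Psi$ is constant on slots, and $1-\delta_1\le\delta_2$. Therefore
$$\int_r^{r+T}\Psi\ \ge\ \delta_1\int_{r'-1}^{r''}\Psi+(1-\delta_1)\int_{r'}^{r''+1}\Psi\ \ge\ m\Delta I.\qquad∎$$

Given a nonzero solution with $d=0$, set $\sigma:=\vartheta/|\vartheta|$ at instants. On each slot, let $\sigma$ follow the shortest great-circle arc at constant speed. The next lemma is proved in Appendix A.

**Lemma 2.** *With $\Gamma:=\ln(|\vartheta(0)|/|\vartheta(s_1)|)$,*
$$\int_0^{s_1}|\dot\sigma|^2ds\le a_+\Gamma,\qquad\int_0^{s_1}\sigma^\top\Psi\sigma\,ds\le\Gamma/a_-.$$

The sharp constant comes from the following extremal property of great circles.

**Lemma 3.** *Let $R>0$ and $0<\Omega T\le\pi$. Let $\sigma$ be an absolutely continuous curve on the unit sphere with $\int_0^{R+T}|\dot\sigma|^2\le\Omega^2R$. Let $\rho(r)$ be the largest eigenvalue of $T^{-1}\int_r^{r+T}\sigma\sigma^\top ds$. Then*
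$$\frac1R\int_0^R(1-\rho(r))\,dr\le\chi(\Omega T)^2.$$

**Proof.** On $[0,T]$, let $g(s)=\cos(\Omega(s-T/2))\ge0$. Put $G=\int_0^Tg^2=T(1-\chi(\Omega T)^2)$. By the Cauchy–Schwarz inequality,
$$GT\rho(r)\ge\Big|\int_0^Tg(s)\sigma(r+s)\,ds\Big|^2=\iint g(s)g(s')\cos\delta_r(s,s')\,ds\,ds', \tag{11}$$
where $\delta_r(s,s')\in[0,\pi]$ is the angle between $\sigma(r+s)$ and $\sigma(r+s')$.

For $s<s'$, we have $\delta_r^2\le(s'-s)\int_{r+s}^{r+s'}|\dot\sigma|^2$. The mean of $\delta_r^2$ over $r\in[0,R]$ is thus at most $\Omega^2(s'-s)^2$. The function $y\mapsto\cos\sqrt y$ is convex and decreasing on $[0,\pi^2]$. By Jensen's inequality, the mean of $\cos\delta_r$ is at least $\cos(\Omega(s'-s))$.

Finally, $\iint g(s)g(s')\cos(\Omega(s'-s))\,ds\,ds'=G^2$. Averaging (11) shows that the mean of $\rho$ is at least $G/T$. ∎

**Proposition 1.** *Under Assumption 1, each solution to $\mathcal H$ with $d=0$ satisfies $|\vartheta(s)|\le10e^{-\lambda_\star s}|\vartheta(0)|$.*

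**Proof.** We claim that $\Gamma\ge\lambda_\star R$, where $R:=s_1-T$. Suppose not, so that $R>0$. For $r\in[0,R]$, let $v$ be a unit eigenvector for $\rho(r)$. Since $\Psi\le I$,
$$|\Psi^{1/2}v|\le\sqrt{1-(v^\top\sigma)^2}+|\Psi^{1/2}\sigma|.$$
Lemma 1 and Minkowski's inequality give
$$\sqrt{m\Delta/T}\le\sqrt{1-\rho(r)}+\Big(\frac1T\int_r^{r+T}\sigma^\top\Psi\sigma\,ds\Big)^{1/2}.$$
Average over $r$ and use the concavity of the square root. By Lemma 2, we may apply Lemma 3 with $\Omega=\sqrt{a_+\lambda_\star}$. This yields
$$\sqrt{m\Delta/T}\le\chi\big(T\sqrt{a_+\lambda_\star}\big)+\sqrt{\Gamma/(a_-R)}.$$
As $\Gamma<\lambda_\star R$, this contradicts (6) and proves the claim.

By (6), $\lambda_\star\le a_-/2$, and also $\lambda_\star T^2\le\pi^2/a_+$. Multiplying these gives $\lambda_\star T\le\pi/\sqrt2$, so $e^{\lambda_\star T}<10$. ∎

#### 5.1.2 Stability Analysis for $\mathcal H_g$

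**Lemma 4.** *For any $\psi$, each solution to $\mathcal H$ satisfies, on every window,*
$$|\vartheta(s'')|^2\le|\vartheta(s')|^2+\bar\gamma\int_{s'}^{s''}|d|^2ds.$$

**Proof.** During flows,
$$\tfrac{d}{dt}|\vartheta|^2=-2\gamma_c(\psi\vartheta)^\top(\psi\vartheta+d)\le\gamma_c|d|^2/2.$$
At a jump, put $\gamma=1/(\gamma_d+|\psi^+|^2)$ and $w=\psi^+\vartheta+d^+$. Then
$$|\vartheta^+|^2-|\vartheta|^2\le-2\gamma w^\top(w-d^+)+\gamma|w|^2\le\gamma|d^+|^2\le|d^+|^2/\gamma_d.\qquad∎$$

Take instants $0=r_0<\dots<r_K=s$, and split $d$ into its restrictions to the windows $[r_k,r_{k+1}]$. Proposition 1 applies from any initial instant. By superposition and Lemma 4,
$$|\vartheta(s)|\le10e^{-\lambda_\star s}|\vartheta(0)|+10\sqrt{\bar\gamma}\sum_{k<K}e^{-\lambda_\star(s-r_{k+1})}\Big(\int_{r_k}^{r_{k+1}}|d|^2\Big)^{1/2}. \tag{12}$$

**Proof of Theorem 1.** The left side of (6) increases from $0$ to more than $1/\sqrt2$ on the stated interval. Hence $\lambda_\star$ exists and is unique, and (8) follows from (1).

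In (12), take $d=\varepsilon$ and windows of length in $[1,2)$, except that the last may be shorter. Using (4) and $\lambda_\star\le1/2$, the sum is at most
$$\sqrt2\,e\,|\varepsilon(0)|\sum_{k<K}e^{-\lambda_\star(s-r_k)-br_k}\le\frac{\sqrt2\,e\,|\varepsilon(0)|}{1-e^{-|\lambda_\star-b|}}\,e^{-\min\{\lambda_\star,b\}s}.$$
Since $10\sqrt2\,e<39$, this proves (7). ∎

### 5.2 Proof of Theorem 2

We bound $\Lambda$ from above by examples. Each signal $\psi$ below is generated by the bounded regressor $\phi_c=\dot\psi+\lambda_c\psi$ or $\phi_d=\psi^+-(1-\lambda_d)\psi$. The example of Section 3 satisfies Assumption 1, so
$$\Lambda\le\lambda_{\rm rot}. \tag{13}$$

The constant signal $\psi=\psi_M\operatorname{diag}(\sqrt m,1)$ has rate $a_cm$ on a continuous domain. On a discrete domain it has rate $-\ln(1-\beta m)\le1.4\,\beta m$. Hence
$$\Lambda\le1.4\,a_-m. \tag{14}$$

**Lemma 5.** *If $a_d\Delta\ge9$, there is $\Omega\le\min\{\pi/\Delta,\ \omega/(\Delta-1)\}$ such that*
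$$\Lambda\le\frac{\Omega^2}{a_d}\Big(1+\frac{8\Omega^2}{a_d^2}\Big)\le\frac{2\Omega^2}{a_d}.$$

**Proof.** Let $N=\lceil\Delta\rceil$ and $\Omega=\min\{\pi/N,\omega/(N-1)\}$. Then $8\Omega^2\le a_d^2$. On a discrete domain, take $\psi(j)=\psi_M[\cos j\Omega\ \ \sin j\Omega]$. Over $N$ consecutive jumps, the least eigenvalue of the Gramian is
$$\frac{\psi_M^2N}{2}\Big(1-\frac{\operatorname{sinc}N\Omega}{\operatorname{sinc}\Omega}\Big).$$
The ratio is zero if $\Omega=\pi/N$. Otherwise it is at most $\operatorname{sinc}((N-1)\Omega)=1-2m$, because $\ln\operatorname{sinc}$ is concave on $[0,\pi)$ and vanishes at zero. So Assumption 1 holds.

In the rotating frame, the one-step matrix is constant, with trace $(2-\beta)\cos\Omega$ and determinant $1-\beta$. Thus $e^{-\ell}$ is an eigenvalue if and only if
$$H(\ell):=\cosh\ell-\tfrac{a_d}{2}\sinh\ell=\cos\Omega.$$
Let $\ell_1=(\Omega^2/a_d)(1+8\Omega^2/a_d^2)$, so that $\ell_1\le2\Omega^2/a_d<1$. Then $H(0)=1$ and
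$$H(\ell_1)\le1+\ell_1^2-a_d\ell_1/2\le1-\Omega^2/2\le\cos\Omega.$$
Hence there is such an eigenvalue with $\ell\le\ell_1$. ∎

The matching lower bound for (13) is proved in Appendix B.

**Proposition 2.** *Let Assumption 1 hold. Suppose that either $a_c>a_d$ and $\Delta\ge\Delta_0(\gamma_c,\gamma_d,\psi_M)$, or there are no jumps and $a_c\Delta\ge11$. Then each solution to $\mathcal H$ with $d=0$ satisfies $|\vartheta(s)|\le\kappa e^{-\lambda_{\rm rot}s}|\vartheta(0)|$, where $\kappa$ depends only on $\gamma_c,\gamma_d,\psi_M$.*

**Proof of Theorem 2.** Theorem 1 gives $\lambda_0\le\lambda_\star\le\Lambda$.

*Item 1.* By (1), $\omega^2\le2\pi^2m$. So (2) and (13) give $\Lambda\le4\pi^2m/(a_c\Delta^2)$. If $a_d\Delta\ge9$, then $\Delta>9/2$, and Lemma 5 gives $\Lambda\le66m/(a_d\Delta^2)$. If $a_d\Delta<9$, then (14) gives $\Lambda\le1.4\,a_dm\le114m/(a_d\Delta^2)$. In all cases, $\Lambda\le114m/(a_+\Delta^2)$. Combining this with (14) and $T\le2\Delta$,
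$$\lambda_0\ge\frac{m/2}{\big(a_-^{-1/2}+\Delta\sqrt{a_+/3}\big)^2}\ge\frac{\Lambda}{2(\sqrt{1.4}+\sqrt{38})^2}\ge\frac{\Lambda}{110}.$$

*Item 2.* The upper bound follows from (2), (13), and Lemma 5. For the lower bound, put $w=T\sqrt{a_+\lambda_\star}$. By (6), $w<\omega$ and
$$\chi(\omega)-\chi(w)=\chi(\omega)\big(1-\sqrt{\Delta/T}\big)+\frac{w}{T\sqrt{a_+a_-}}=O(\omega/\Delta).$$
Since $\chi'$ is bounded below, $w=\omega(1-O(1/\Delta))$.

*Item 3.* Combine Proposition 2 with (13), whose example has no jumps. ∎

### 5.3 Proof of Theorem 3

*(a) implies (b).* Put $\Delta=\Delta_\phi+2$, and fix a unit vector $v$ and a window $W$ of length at least $\Delta$. Choose a window $W'\subset W$ that starts at least one unit after the start of $W$ and has length in $[\Delta_\phi,\Delta_\phi+1)$.

Integrating the filter equations gives
$$\Phi(s',s'')v=\psi(s'')v-\psi(s')v+\lambda_c\int_{\rm flows}\psi v\,dt+\lambda_d\sum_{\rm jumps}\psi v,$$
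with pre-jump values in the sum. By (a), some instant $s_*\in W'$ therefore satisfies
$$|\psi(s_*)v|\ge\mu_1:=\frac{\mu_\phi}{2+\max\{\lambda_c,\lambda_d\}(\Delta_\phi+1)}.$$

During flows, $\frac{d}{dt}|\psi v|\le\phi_M$. Let $\delta=\min\{1,\mu_1/(2\phi_M)\}$, and follow the flow backward from $s_*$. Either $|\psi v|\ge\mu_1/2$ throughout a flow interval of length $\delta$ in $W$, or this inequality holds immediately after a jump in $W$. In both cases, $\int_W|\psi v|^2\ge\delta\mu_1^2/4$. This bound does not involve $\psi(0)$.

*(b) implies (c).* Let $\psi_M=2\phi_M/b_0$. By (4), $|\psi|\le\psi_M$ after a hybrid time that depends only on $\psi_0$ and the fixed data. Until then, Lemma 4 and (4) bound $|(\tilde\theta,\varepsilon)|$ by a fixed multiple of its initial value. Afterward, Theorem 1 applies, with $\mu$ decreased if necessary. Its rate does not depend on $\psi_0$.

*(c) implies (d).* This is immediate.

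*(d) implies (a).* Choose $\ell>0$ with $\kappa_ge^{-\lambda_g\ell}\le1/2$, and suppose that (a) fails. For each $\delta>0$, there are then a unit vector $v$ and a window $[s_0,s_1]$, of length in $[\ell,\ell+1)$, on which $P(s):=\Phi(s_0,s)v$ satisfies $|P|\le\delta$.

Start a solution at $s_0$ with $\psi=0$, $\varepsilon=0$, and $\tilde\theta=v$. The signal $\psi v-P$ starts at zero and solves the filter equations with inputs $-\lambda_cP$ and $-\lambda_dP$. By (4), $|\psi v|\le C\delta$ with $C=1+\max\{\lambda_c,\lambda_d\}/b_0$.

The signal $\tilde\theta-v$ starts at zero and solves (3) with $d=\psi v$. By Lemma 4, $|\tilde\theta(s_1)-v|\le C\delta\sqrt{\bar\gamma(\ell+1)}$. For small $\delta$, this contradicts $|\tilde\theta(s_1)|\le1/2$. ∎

## 6 Robustness Analysis

Suppose that the algorithm receives $x+\nu$ in place of $x$, where $|\nu|\le\bar\nu$. We keep the definition $\varepsilon=x+\eta-\psi\theta$. As in [8], assume that $f_c$ and $g_d$ are Lipschitz in $x$, uniformly in $u$, with constants $L_c$ and $L_d$.

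**Theorem 4.** *Let $c_\nu:=\max\{\lambda_c+L_c,\ |1-\lambda_d|+L_d\}/b_0$. Under Assumption 1, $|\varepsilon(s)|\le e^{-bs}|\varepsilon(0)|+c_\nu\bar\nu$, and (7) holds with the additional term*
$$16(1+c_\nu)\sqrt{\bar\gamma(1+1/\lambda_\star)}\;\bar\nu.$$

**Proof.** The noise adds an input to the equation for $\varepsilon$. This input is bounded by $(\lambda_c+L_c)\bar\nu$ during flows and by $(|1-\lambda_d|+L_d)\bar\nu$ at jumps. The bound on $\varepsilon$ follows as in (4).

The error $\tilde\theta$ solves (3) with $d=\varepsilon+\nu$. This is the free response of $\varepsilon$, already treated in (7), plus a signal bounded by $(1+c_\nu)\bar\nu$. For the latter, apply (12) with windows of length in $[1/\lambda_\star,1/\lambda_\star+1)$, chosen backward from $s$, the earliest possibly shorter. The exponential weights sum to at most $1/(1-e^{-1})<1.6$. ∎

## 7 Case Studies

### 7.1 Motivational Example Revisited

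Take $\gamma_c=\gamma_d=\psi_M=1$, $\Delta=100$, and $\mu=50$. With these values, the formulas of [8] guarantee a rate below $5\cdot10^{-11}$. Theorem 1 guarantees $\lambda_\star\approx7.7\cdot10^{-4}$ on every hybrid time domain. The rotating regressor has rate $\lambda_{\rm rot}\approx9.9\cdot10^{-4}$, which is the exact worst case among domains without jumps.

### 7.2 Checking Excitation on the Plant

The motivational example of [8] has flow intervals of length $2\pi$, with
$$\phi_c=\begin{bmatrix}\sin t&0\\0&0\end{bmatrix},\qquad\phi_d=\begin{bmatrix}1&2\\2&4\end{bmatrix}.$$
Half a flow interval gives $|\Phi v|=2|v_1|$, and a jump gives $|\Phi v|=\sqrt5\,|v_1+2v_2|$. Hence (a) holds with $\Delta_\phi=4\pi+2$ and $\mu_\phi=1$. The estimate converges exponentially for every tuning and every initialization.

In contrast, the scalar regressor $\phi_c(t)=\sin(t^2)$, without jumps, is PE in the classical sense. Its integrals over late intervals tend to zero, so (a) fails and no tuning gives exponential stability.

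## 8 Conclusion

We determined the worst-case rate of the hybrid gradient algorithm up to a universal factor for $\Delta\ge1$, asymptotically for long windows, and exactly for long windows when the flow gain dominates. We also characterized the plants on which the algorithm is exponentially stable.

The exact rate remains open for short windows and for $a_c\le a_d$, and we have not computed $\Delta_0$. A different formula is needed for short windows: if $a_c\Delta<\sqrt{12}$ and $m$ is small, the constant regressor in (14) is slower than the rotating one.

## Appendix A. Proof of Lemma 2

During flows, $-\frac{d}{ds}\ln|\vartheta|=a_c\sigma^\top\Psi\sigma$ and $|\dot\sigma|^2\le a_c^2|\Psi\sigma|^2\le a_c^2\sigma^\top\Psi\sigma$. It thus suffices to treat one jump. Normalize it so that $|\vartheta|=1$ and $|\vartheta^+|=e^{-\ell}$, and let $\delta$ be the angle between these two vectors.

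*Speed.* By (10),
$$(\vartheta^+-\vartheta)^\top(\vartheta^+-(1-\beta)\vartheta)=-\vartheta^\top B(\beta I-B)\vartheta\le0.$$
Expanding, and using the convexity of the exponential,
$$\cos\delta\ge\frac{e^{-\ell}+(1-\beta)e^{\ell}}{2-\beta}\ge e^{-a_d\ell/2}.$$
So $\delta<\pi/2$. Since $\cos\delta\le e^{-\delta^2/2}$ in this range, the integral of $|\dot\sigma|^2$ over the slot is $\delta^2\le a_d\ell$.

*Excitation along $\sigma$.* For $r\in[0,1]$, let $z(r)=(I-rB)\vartheta$, $w=z/|z|$, and $k(r)=w^\top Bw$. Then
$$-\frac{d}{dr}\ln|z|=w^\top B(I-rB)^{-1}w\ge k(r),$$
so $\int_0^1k\le\ell$.

Work in an orthonormal eigenbasis of $B$, with eigenvalues $\beta_i$. Then $-k'/2$ is the covariance of $\beta_i$ and $\beta_i/(1-r\beta_i)$ under the weights $w_i^2$. Both quantities increase with $\beta_i$, so $k$ is nonincreasing.

The point $z$ moves along a line at constant velocity, so its angular speed is proportional to $|z|^{-2}$, which is nondecreasing. The angle from $\vartheta$ to $z(r)$ is therefore convex in $r$, and hence at most $r\delta$. Consequently, at position $r$ in the slot, $\sigma=w(r')$ for some $r'\ge r$. This gives
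$$\beta\,\sigma^\top\Psi\sigma\le\sigma^\top B\sigma=k(r')\le k(r).$$
The integral of $\sigma^\top\Psi\sigma$ over the slot is thus at most $\ell/\beta$. Summing over flows and jumps proves the lemma. ∎

## Appendix B. Proof of Proposition 2

In this appendix, hybrid time is divided by $\Delta$. Slots then have length $1/\Delta$, and $\int\Psi\ge mI$ on every window of length at least one. We take $\Delta_0\ge\max\{1,11/a_c\}$. Put
$$h=a_c\Delta\ge11,\qquad\lambda=\Delta\lambda_{\rm rot},\qquad\alpha=h-\lambda.$$
Then $\lambda\alpha=\omega^2$, $\alpha\ge0.91h$, and $\lambda<1$.

The letters $c,C$ denote positive constants that depend only on $\gamma_c,\gamma_d,\psi_M$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R)$.

Let $g(s)=\cos\omega s$ for $|s|\le1/2$, and $g(s)=0$ otherwise. Its Fourier transform is $\hat g(\xi)=\int g(s)\cos(\xi s)\,ds$, and
$$G:=\|g\|^2=\hat g(\omega)=1-m\in[1/2,1).$$

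**Lemma 6.** *There is $\tau\in[c,C]$ such that, for all real $\xi$,*
$$Q(\xi):=\frac{\hat g(\xi)^2(\alpha^2+\xi^2)}{Gh^2}-\frac{G\alpha}{h}\ \ge\ \tau(\omega^2-\xi^2)+c\,\frac{(\xi^2-\omega^2)^2}{1+\xi^2}.$$

**Proof.** The function $\cos\sqrt y$ lies above its tangent at any point of $[0,\pi^2]$, for all $y\ge0$. Indeed, it is convex on $[0,\pi^2]$, and the tangent is at most $-1$ for $y\ge\pi^2$. As $g\ge0$, it follows that $\hat g(\xi)\ge G-G_1(\xi^2-\omega^2)$, where
$$G_1=\frac1{2\omega}\int_{-1/2}^{1/2}s\sin(\omega s)\cos(\omega s)\,ds=\frac{G-k^2}{4\omega^2},\qquad k:=\cos\frac\omega2.$$

The integral shows that $G_1\le1/24$. The product formula for the cosine gives $k\le1-\omega^2/\pi^2$. Since $\operatorname{sinc}\omega\ge k^2$, we also have $G\ge(1+k^2)/2\ge k$. Hence $k^2\le G(1-\omega^2/\pi^2)$, that is, $G_1\ge G/(4\pi^2)$. Therefore $R:=G/G_1\in[12,4\pi^2]$, and $y_0:=\omega^2+R\le5\pi^2$.

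We obtain $Q(\xi)\ge P(\xi^2)$, where
$$P(y):=\frac{G}{R^2h^2}(\alpha^2+y)(y_0-y)_+^2-\frac{G\alpha}{h}.$$
Since $\alpha^2+\omega^2=\alpha h$, we have $P(\omega^2)=0$ and
$$\tau:=-P'(\omega^2)=\frac{G(2\alpha h-R)}{Rh^2}\in[c,C].$$

On $[0,y_0)$, we have $P''(y)=G(2\alpha^2-4y_0+6y)/(Rh)^2\ge c$, because $\alpha^2\ge0.828h^2$ and $2y_0\le0.816h^2$. Moreover, $P$ is $C^1$ and is constant beyond $y_0$. Thus $P$ is convex on $[0,\infty)$ and strongly convex on $[0,\omega^2+12]$. It follows that
$$P(y)-\tau(\omega^2-y)\ge c\min\{|y-\omega|_*^2,\,|y-\omega|_*\},\qquad |y-\omega|_*:=|y-\omega^2|.$$
Since $|y-\omega^2|\le\pi^2(1+y)$, the claim follows. ∎

**Proof of Proposition 2.** Fix an instant $s_1\ge1$. Earlier instants need no argument, since $|\vartheta|$ is nonincreasing and $\lambda<1$.

*Step 1: extension to the real line.* Let $J$ be the union of the slots in $[0,s_1]$, and interpolate $\vartheta$ linearly on each of them. Then $\dot\vartheta=-S\vartheta$, with $S=h\Psi$ outside $J$. At the fraction $\varrho$ of a slot, $S=\Delta B(I-\varrho B)^{-1}$. By (10),
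$$\Delta\beta\Psi\le S\le C\Delta I\quad\text{on }J. \tag{15}$$

Set $\Psi=I$ outside $[0,s_1]$, and continue $\vartheta$ beyond $s_1$ with $S=hI$. Define
$$z(s)=e^{\lambda s}\vartheta(s)\quad(s\ge0),\qquad z(s)=(1+s)_+\vartheta(0)\quad(s<0).$$
Beyond $s_1$ we have $\dot z=-\alpha z$, so $z\in H^1(\mathbb R)$. Put
$$q=\lambda z-\dot z,\qquad f=z-\frac qh=\frac{\alpha z+\dot z}{h},\qquad e=\Psi z-\frac qh,\qquad v=\frac{g*f}{G}.$$
For $s>0$ we have $q=Sz$ and $|f|\le C|z|$, and $e=0$ outside $J$. Also $f=0$ for $s>s_1$. On $(-\infty,1]$, both $z$ and $f$ are bounded by $C|\vartheta(0)|$. For $s<0$ we have $e=f$, and these signals vanish for $s<-1$.

*Step 2: a remainder that controls $z(s_1)$.* Let $\zeta(s)=\int_s^\infty\exp(s-s')z(s')\,ds'$ and $r=\ddot\zeta+\omega^2\zeta$. Then $z=\zeta-\dot\zeta$. With $d\mathsf m=|\hat z(\xi)|^2d\xi/(2\pi)$,
$$\|r\|^2=\int\frac{(\xi^2-\omega^2)^2}{1+\xi^2}\,d\mathsf m.$$
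For $s\ge s_1$, we have $\zeta=z/(1+\alpha)$ and $r=(\alpha^2+\omega^2)z/(1+\alpha)$. Integrating $|r|^2$ over this range gives the first bound below. Solving $\ddot\zeta+\omega^2\zeta=r$ backward from $s_1$ then gives the second:
$$\|r\|^2\ge ch|z(s_1)|^2,\qquad\sup_{[s_1-1,s_1]}|z|\le C\|r\|. \tag{16}$$

Next, each of the three functions $2g*v-Gz$, $v(\cdot+\frac12)$, and $v(\cdot-\frac12)$ can be written as
$$c_1z+c_2q+\tilde r,\qquad c_1,c_2\in[-C,C],\quad\|\tilde r\|\le C\|r\|. \tag{17}$$
Indeed, each is obtained from $z$ by a Fourier multiplier $K$ with $K(-\xi)=\overline{K(\xi)}$ and $|K(\xi)|\le C(1+|\xi|)$. The first two derivatives of $K$ are bounded by $C$ on $[-2\pi,2\pi]$.

Subtract from $K$ its linear interpolant at $\pm\omega$, which has the form $c_1'+ic_2'\xi$ with bounded real coefficients. The difference is at most $C|\xi^2-\omega^2|$ on $[-2\pi,2\pi]$ and at most $C|\xi|$ elsewhere. It is therefore at most $C|\xi^2-\omega^2|/\sqrt{1+\xi^2}$. Since $\dot z=\lambda z-q$, this proves (17).

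*Step 3: the gain constraint.* Let $Y=\int_Jz^\top q\ge0$. On a slot that starts at the value $\vartheta_j$,
$$\int|S\vartheta|^2=\Delta|B\vartheta_j|^2,\qquad\int\vartheta^\top S\vartheta=\vartheta_j^\top(B-B^2/2)\vartheta_j\ge|B\vartheta_j|^2/a_d.$$
The weight $\exp(2\lambda s)$ varies by a factor of at most $\exp(2/\Delta)$ on a slot. Together with (15), this gives
$$\int_J|q|^2\le\exp(2/\Delta)\,a_d\Delta Y,\qquad\int_Jz^\top\Psi z\le\frac{CY}{\Delta},\qquad\int_J|e|^2\le\frac{CY}{\Delta}. \tag{18}$$

For $s>0$ outside $J$, we have $0\le S\le hI$, and hence $hz^\top q-|q|^2\ge0$. If there are jumps, we use $a_c>a_d$ and take $\Delta_0$ large enough that $a_c-\exp(2/\Delta)a_d\ge c$. By Plancherel's theorem and $\lambda\alpha=\omega^2$,
$$\int(\omega^2-\xi^2)\,d\mathsf m=\int_{\mathbb R}\big(hz^\top q-|q|^2\big)\ \ge\ c\Delta Y-Ch|\vartheta(0)|^2. \tag{19}$$

*Step 4: the excitation constraint.* For every real $t$,
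$$m|v(t)|^2\le\int_{t-1/2}^{t+1/2}v(t)^\top\Psi(s)v(t)\,ds+\mathcal E(t), \tag{20}$$
where $\mathcal E$ is chosen as follows.

- For $t<1/2$, take $\mathcal E=|v|^2$.
- For $1/2\le t\le s_1-1/2$, take $\mathcal E(t)=\Delta^{-1}\sum_\pm\mathbf 1_J(t\pm\frac12)\,v(t)^\top\Psi(t\pm\frac12)v(t)$. This accounts for extending the interval to a window when an endpoint lies in a slot.
- For $|t-s_1|<1/2$, take $\mathcal E=|v|^2/\Delta$, or $\mathcal E=0$ if there are no jumps. Here the integral of $\Psi$ is at least $\int_{s_1-1}^{s_1}\Psi$, and $[s_1-1,s_1]$ differs from a window by at most part of one slot.
- For $t\ge s_1+1/2$, take $\mathcal E=0$.

The first range contributes at most $C|\vartheta(0)|^2$ to $\int\mathcal E$. By (17) and (18), the second contributes at most $C(Y+\|r\|^2/\Delta)$. By (16), the third contributes at most $C\|r\|^2/\Delta$.

Let $N=I-\Psi\ge0$. Inequality (20) says that $\int_{t-1/2}^{t+1/2}v(t)^\top N(s)v(t)\,ds\le G|v(t)|^2+\mathcal E(t)$. Since $N\ge0$,
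$$v(t)^\top N(s)v(t)\ge2g(t-s)\,v(t)^\top N(s)z(s)-g(t-s)^2z(s)^\top N(s)z(s).$$
Integrating in $s$ and $t$ gives
$$\langle2g*v-Gz,\,Nz\rangle\le G\|v\|^2+\int\mathcal E.$$
Now $Nz=f-e$ and $\langle g*v,f\rangle=G\|v\|^2$. Hence
$$\int Q\,d\mathsf m=G\|v\|^2-G\langle z,f\rangle\le\langle2g*v-Gz,\,e\rangle+\int\mathcal E.$$

The range $s<0$ contributes at most $C|\vartheta(0)|^2$ to the inner product on the right. On $J$ we use (17). By (18),
$$\int_J|z^\top e|\le\frac{CY}{\Delta},\qquad\int_J|q^\top e|\le CY,\qquad\int_J|\tilde r^\top e|\le C\|r\|\sqrt{Y/\Delta}.$$
Collecting these bounds,
$$\int Q\,d\mathsf m\le C\big(Y+\|r\|^2/\Delta+|\vartheta(0)|^2\big). \tag{21}$$

*Step 5: conclusion.* Lemma 6, (19), and (21) give
$$c\|r\|^2+c\Delta Y\le C\big(Y+\|r\|^2/\Delta\big)+Ch|\vartheta(0)|^2.$$
If there are no jumps, then $Y=0$ and the term $\|r\|^2/\Delta$ does not arise. Otherwise, both terms in parentheses are absorbed by the left side once $\Delta_0$ is large enough. In either case, $\|r\|^2\le Ch|\vartheta(0)|^2$.

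By (16), $|z(s_1)|\le C|\vartheta(0)|$. In the original time scale, this is the claimed bound. ∎
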